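# Axial-vector Drell–Yan production at high energy to all orders in QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the leading high-energy logarithms of the singlet axial-vector contribution to the inclusive neutral-current Drell–Yan cross section. The result holds to all orders in the strong coupling, in every partonic channel, and for any top-quark mass. This contribution was previously known through N³LO, and at that order only for an infinitely heavy top quark. For $m_t\gg Q$ we give the leading N³LO and N⁴LO coefficients in closed form. We also show that the heavy-top and high-energy limits do not commute: the axial anomaly generates double logarithms in the five-flavour theory that are absent in the Standard Model.

## 1 Introduction

The invariant-mass distribution of lepton pairs is a benchmark for QCD at hadron colliders. Its NNLO corrections are known [1], including quark-mass effects [2–4], and the photon-mediated part is known at N³LO [5]. Duhr and Mistlberger [6] completed the N³LO prediction by computing the axial-vector coefficient functions. These differ from the vector ones by *singlet* terms, in which the two boson vertices lie on different quark lines. Ref. [6] uses five massless flavours and retains the top quark only through a Wilson coefficient.

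Further progress on the singlet terms has concerned virtual corrections. The axial quark form factor is known at three loops for massless quarks [7] and with exact top mass [8]. The massless result has recently been extended to four loops [9]. To our knowledge, the hard real-emission part of the inclusive singlet terms has not been computed beyond N³LO, or at N³LO with a finite top mass.

The high-energy limit gives access to both through $k_T$-factorisation [10,11]. Marzani and Ball [12] used it to resum the Drell–Yan terms of order $\alpha_s(\alpha_s/N)^k$, which are common to vector and axial-vector production. They noted that $Z$ production receives an additional quark-loop contribution at the next logarithmic order, but did not compute it.

In this paper we compute that contribution. The key point is that the *difference* between axial-vector and vector production starts at order $\alpha_s^2(\alpha_s/N)^k$ and is collinear finite there. The leading-order factorisation formula therefore determines it. Our treatment of the top mass follows work on scalar and pseudoscalar Higgs production [13–15]. One term of our result is the pseudoscalar impact factor of Caola and Marzani [15], whose heavy-top limit we evaluate analytically.

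Section 2 sets up the high-energy limit. Section 3 derives the all-order result, eq. (3.13). Section 4 extracts the N³LO and N⁴LO terms and compares with the five-flavour theory, and section 5 concludes. The integrals are evaluated in three appendices.

## 2 The neutral-current Drell–Yan process at high energy

Let $Q$ be the mass of the massless lepton pair, and let $z$ be $Q^2$ divided by the squared partonic energy. We set $Q=\mu_F=\mu_R=1$, $a_s=\alpha_s/\pi$ and $T_F=1/2$. The five light quarks are massless, and final states with top quarks are excluded. The axial charges are $A_f\propto T^3_f$, so that
$$N_A=\sum_{f\ \rm light}A_f=-A_t .$$

As in ref. [6], the Born coefficient function is $A_i^2\,\delta(1-z)$. A partonic cross section then equals $\sigma_B\,z\,\eta_{ij}(z)$, with $\sigma_B=\pi/N_c$.

Evaluate the vector coefficient functions with the same charges. Terms with both boson vertices on one massless quark line then cancel by chirality, leaving
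$$\eta^A_{ij}-\eta^V_{ij}=N_A^2\,\eta^1_{ij}+A_iN_A\,\eta^3_{ij}+A_jN_A\,\eta^3_{ji}+\dots \tag{2.1}$$
The labels follow ref. [6], and $A_g=0$. The dots denote structures that involve the flavours of both incoming partons. We use the moments
$$\tilde\eta(N)=\int_0^1dz\,z^N\eta(z), \tag{2.2}$$
so that $1/N^k$ corresponds to $z\eta=\ln^{k-1}(1/z)/(k-1)!$.

We use the following published result [10,11]; see also section 3 of ref. [12]. Take a lowest-order cross section with an off-shell incoming gluon of momentum $n+\kappa$. Here $n^2=0$, $\kappa$ is transverse, and $v=|\kappa|^2$. The gluon polarisation is $n/\sqrt v$. The flux factor is $1/(2\nu)$, where $\nu$ is twice the scalar product of the two longitudinal incoming momenta.

Let $\Sigma(v)=\int(d\nu/\nu)\,\sigma/\sigma_B$, averaged over the azimuth of $\kappa$. Suppose that $\Sigma(0)$ is finite and that the Mellin integral below converges for small positive $\gamma$. Then the leading poles of the $\overline{\rm MS}$ coefficient functions, for a gluon or an (anti)quark on that leg, are
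$$C_g=R\,\gamma\int_0^\infty dv\,v^{\gamma-1}\,\Sigma(v),\qquad C_q=\frac{C_F}{C_A}\big[C_g-\Sigma(0)\big]. \tag{2.3}$$
With two off-shell gluons, the rule applies to each leg.

The anomalous dimension $\gamma$ solves $N=C_Aa_s\chi(\gamma)$, where $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. The scheme factor is
$$R=\left[\frac{\Gamma(1-\gamma)\chi(\gamma)}{-\gamma\,\Gamma(1+\gamma)\chi'(\gamma)}\right]^{1/2}\exp\left[\gamma\psi(1)+\int_0^\gamma dx\,\frac{\psi'(1)-\psi'(1-x)}{\chi(x)}\right]. \tag{2.4}$$
In particular, $\gamma=C_Aa_s/N+O(a_s^4)$ and $R=1+O(\gamma^3)$.

It remains to identify the relevant processes. Poles at $N=0$ come from gluon ladders that span large rapidity intervals. The boson belongs to a cluster at the end of one ladder or between two ladders. We need the lowest-order clusters in which its two vertices lie on different quark lines.

Such a cluster contains at most one incoming quark, so one of the two lines is a closed loop. Suppose this loop is cut. The process $g^*g^*\to Zq'\bar q'$ has only one quark line, while $qg^*\to Zqq'\bar q'$ is of order $a_s^3$. At order $a_s^2$ the loop must therefore be an uncut triangle with two gluons. There are two possibilities:

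1. The square of the triangle amplitude for $g^*g^*\to Z$, proportional to $N_A^2$.
2. The interference of the tree and triangle amplitudes for $qg^*\to qZ$, proportional to $A_iN_A$.

Both vanish for a vector current by Furry's theorem.

Mass factorisation does not mix singlet terms with single-line terms. The transitions $g\to q$ and $q\to q$ cost a power of $a_s$ without a pole. Hence these two processes give all terms $a_s^2(a_s/N)^k$, $k\ge1$, in eq. (2.1). The structures denoted by dots do not contribute at this accuracy.

## 3 Axial-vector production to all orders

### 3.1 The triangle with two off-shell gluons

Consider gluons with $k_1^2=-u$, $k_2^2=-v$ and $k_i\cdot\epsilon_i=0$. They produce a boson with momentum $q=k_1+k_2$ and polarisation $Z$. The vertices are $igT^a\gamma^\mu$ and $iA_f\gamma^\mu\gamma_5$. We write
$$[a,b,c,d]={\rm Tr}(\gamma_5\not\!a\not\!b\not\!c\not\!d),\qquad s=-Q^2-i0 .$$
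For a quark of mass $m$, define
$$(f_1,f_2,f_3)=\int d\alpha\,\frac{(\alpha_2\alpha_3,\ \alpha_1\alpha_3,\ \alpha_1\alpha_2)}{\Delta},\qquad \Delta=m^2+\alpha_2\alpha_3u+\alpha_1\alpha_3v+\alpha_1\alpha_2s, \tag{3.1}$$
where $d\alpha=d^3\alpha\,\delta(1-\sum\alpha_i)$. These functions satisfy
$$uf_1+vf_2+sf_3=\frac12-m^2\int\frac{d\alpha}{\Delta}. \tag{3.2}$$

Rosenberg's gauge-invariant vertex [16] is proportional to
$$\begin{aligned}&u(f_1+f_3)[k_2,\epsilon_1,\epsilon_2,Z]-v(f_2+f_3)[k_1,\epsilon_1,\epsilon_2,Z]\\&+f_3\Big\{k_1\!\cdot\! k_2\,[k_1-k_2,\epsilon_1,\epsilon_2,Z]+k_1\!\cdot\!\epsilon_2\,[k_1,k_2,\epsilon_1,Z]-k_2\!\cdot\!\epsilon_1\,[k_1,k_2,\epsilon_2,Z]\Big\}.\end{aligned} \tag{3.3}$$
Apply the Schouten identity once with $k_1$ and once with $k_2$. The amplitude becomes
$$\mathcal M=-a_sT_FA_f\,\delta^{ab}\Big\{uf_1[k_2,\epsilon_1,\epsilon_2,Z]-vf_2[k_1,\epsilon_1,\epsilon_2,Z]+f_3\,q\!\cdot\! Z\,[k_1,k_2,\epsilon_1,\epsilon_2]\Big\}. \tag{3.4}$$

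The sign and normalisation are fixed by setting $Z=q$. The mass-dependent part is then the loop with $\not\!q\gamma_5\to-2m\gamma_5$, which equals
$$-a_sT_FA_f\,\delta^{ab}\,[k_1,k_2,\epsilon_1,\epsilon_2]\;m^2\!\int\frac{d\alpha}{\Delta}.$$
This agrees with eqs. (3.2) and (3.4).

Massless leptons couple only to polarisations with $q\cdot Z=0$. Summing over flavours replaces $A_ff_i$ by $N_AF_i$, where
$$F_i=f_i\big|_{m=0}-f_i\big|_{m=m_t},\qquad uF_1+vF_2=F_3+P,\qquad P=m_t^2\int\frac{d\alpha}{\Delta}\bigg|_{m=m_t}. \tag{3.5}$$
These are ordinary one-loop three-point functions. They are at most logarithmically singular as $u\to0$ or $v\to0$. At large virtualities they fall like $1/\max(u,v)$, up to logarithms.

### 3.2 Gluon fusion

Set $k_i=n_i+\kappa_i$ and $\epsilon_i=n_i/|\kappa_i|$. Then $\nu=2n_1\cdot n_2=1+|\kappa_1+\kappa_2|^2$.

Up to a phase, $[k_i,n_1,n_2,Z]=2\nu\,\kappa_i\times Z_\perp$. The amplitude is therefore
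$$2\nu a_sT_FN_A\,\delta^{ab}\;U\times Z_\perp,\qquad U=\frac{uF_1\kappa_2-vF_2\kappa_1}{\sqrt{uv}} .$$

The polarisation sum gives $|U|^2+|U\times(\kappa_1+\kappa_2)|^2$. The second term equals $|uF_1+vF_2|^2\sin^2\vartheta$, where $\vartheta$ is the angle between $\kappa_1$ and $\kappa_2$.

The $F_i$ do not depend on $\vartheta$. The factor $\nu^2$ cancels against the flux and the measure $d\nu/\nu$. Including the colour average $1/(N_c^2-1)^2$ and the phase space $2\pi\delta(q^2-1)$, we obtain
$$\Sigma(u,v)=\frac{a_s^2N_A^2}{2C_F}\,H(u,v),\qquad H=u|F_1|^2+v|F_2|^2+\frac12\,|uF_1+vF_2|^2. \tag{3.6}$$
We have $H(0,0)=0$, as the Landau–Yang theorem requires.

### 3.3 Interference with emission from the quark line

Now consider $q(p)+g^*(k_2)\to q(p')+Z$, with $k_2=n+\kappa_2$, $\nu=2n\cdot p$ and $k_1=p-p'$. For any vector $V$, put $V^+=n\cdot V/n\cdot p$. Define $y=p'^+$ and $\bar y=1-y$. The transverse part of $k_1$ obeys $|\kappa_1|^2=yu$.

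Let $a\wedge b\wedge c$ be the antisymmetrised product of $\not\!a,\not\!b,\not\!c$. The identity
$$[a,b,c,\mu]\,\gamma^\mu=-4\,(a\wedge b\wedge c)\,\gamma_5$$
holds in any convention for $\gamma_5$. With $r=vF_2/u$ and $V=rk_1-F_1k_2$, the two amplitudes are
$$\begin{aligned}\mathcal M_0&=-\frac{gA_iT^a}{\sqrt v}\,\langle p'|\left[\frac{\not\!Z(\not\!p+\not\!k_2)\not\!n}{(p+k_2)^2}+\frac{\not\!n(\not\!p-\not\!q)\not\!Z}{(p-q)^2}\right]\gamma_5|p\rangle,\\ \mathcal M_1&=\frac{4ga_sT_FN_AT^a}{\sqrt v}\,\langle p'|(V\wedge n\wedge Z)\,\gamma_5|p\rangle.\end{aligned} \tag{3.7}$$

Use $\langle p'|=\langle p'|\not\!n\not\!p'/(y\nu)$, $\not\!p|p\rangle=0$ and $\not\!n^2=0$. Each spinor string then takes the form $\langle p'|\not\!n\,\Gamma\gamma_5|p\rangle$, where $\Gamma$ is built from pairs of transverse Dirac matrices.

Such products form a copy of the complex numbers, with $\not\!a_\perp\not\!b_\perp=-\bar ab$. Its imaginary unit is independent of the one in $F_i$. In this notation, $V\wedge n\wedge Z$ reduces to
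$$\frac12\left[\frac{\bar\kappa_1}{y}\,(V^+Z_\perp-Z^+V_\perp)+\bar V_\perp Z_\perp-V_\perp\bar Z_\perp\right].$$

Define $X_1=\kappa_1+\kappa_2$, $X_2=\kappa_1+y\kappa_2$ and $D_j=|X_j|^2+y$. The propagators are
$$(p-q)^2=-\frac{D_1}{\bar y},\qquad (p+k_2)^2=\frac{D_2}{y\bar y}.$$
As polarisations we take
$$Z_T=e+\frac{2\,e\cdot X_1}{\bar y\nu}\,n,\qquad Z_L=q-\frac{2n}{\bar y\nu},$$
where $e$ runs over two orthogonal transverse unit vectors. Dot products of transverse vectors are Euclidean. We find
$$\begin{aligned}\Gamma_0^T&=\frac{\bar X_2e+yX_2\bar e}{D_2}-\frac{\bar X_1e+yX_1\bar e}{D_1},&\Gamma_0^L&=2y\Big(\frac1{D_1}-\frac1{D_2}\Big),\\ \Gamma_1^T&=\frac12\Big[\Big(\frac{r\bar\kappa_1}{y}-F_1\bar\kappa_2\Big)e-(r\kappa_1-F_1\kappa_2)\bar e\Big],&\Gamma_1^L&=\frac{r+F_1}2\Big(\frac{\bar\kappa_1\kappa_2}{y}-\kappa_1\bar\kappa_2\Big).\end{aligned} \tag{3.8}$$
The tree amplitude has the familiar light-cone form [17].

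The spin sum is $2y\nu^2|\Gamma|^2$, and the phase space is
$$\frac{dy\,d^2\kappa_1}{8\pi^2y\bar y}\;\delta\Big(\nu-v-\frac{D_2}{y\bar y}\Big).$$
After averaging over the quark spin and over colours,
$$\Sigma(v)=\frac{T_Fa_s}{4\pi v}\int\frac{dy}{\bar y}\,d^2\kappa_1\sum_{\rm pol}\big|A_i\Gamma_0-4a_sT_FN_A\Gamma_1\big|^2. \tag{3.9}$$

The square of $\Gamma_1$ gives a check. At $y\to1$ its azimuthal average is $vH/u$. Since $\int dy/\bar y$ corresponds to $1/N$, this reproduces eq. (3.6) times the factor $(C_Fa_s/N)\,du/u$ required by eq. (2.3).

Only the real parts of $F_i$ enter the interference. From eq. (3.8),
$$\begin{aligned}\sum_{\rm pol}{\rm Re}\,\Gamma_0\bar\Gamma_1&=\bar y\sum_{j=1,2}\frac{(-1)^j}{D_j}\Big\{X_j\cdot\Big[\frac{1+y}{y}\,r\kappa_1-F_1\kappa_2\Big]-(r+F_1)\,\kappa_1\!\cdot\!\kappa_2\Big\}\\&=\frac{\bar y}{y}\,\big[\Omega(y)-y\,\Omega(1/y)\big].\end{aligned} \tag{3.10}$$
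Here
$$\Omega(y)=\frac{r\,[(1+y)u+y^{3/2}c]-F_1\,[yv+2\sqrt y\,c]}{\beta+2\sqrt y\,c},\qquad \beta=1+u+yv,\qquad c=\sqrt{uv}\cos\vartheta .$$
The factor $\bar y$ cancels the pole in eq. (3.9), so the interference is regular at $N=0$.

Substitute $y\to1/y$ in the second term and average over $\vartheta$. The interference is then $\frac14a_s^2A_iN_A\,S(v)$, where
$$S(v)=-2\,{\rm Re}\int_0^\infty\! du\int_0^\infty\! dy\,w(y)\left\{F_2\left[\frac{1+y}{\sqrt\Lambda}+\frac{y}{2u}\Big(1-\frac\beta{\sqrt\Lambda}\Big)\right]-\frac{F_1}{v}\Big(1-\frac{1+u}{\sqrt\Lambda}\Big)\right\}. \tag{3.11}$$
Here $\Lambda=\beta^2-4yuv$. The weight is $w(y)=1$ for $y<1$ and $w(y)=-y^{-3}$ for $y>1$.

Because $\int dy\,w\,(1+y)=0$ and $\int dy\,w\,y=-1/2$, the on-shell limit is finite:
$$S(0)=-\int_0^\infty du\,\frac{1-u}{(1+u)^2}\,{\rm Re}\,F_1(u,0).$$
Charge conjugation gives the same result for an antiquark.

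### 3.4 The resummed coefficient functions

Define the impact factors
$$\begin{aligned}h(M_1,M_2)&=M_1M_2\int_0^\infty du\,dv\,u^{M_1-1}v^{M_2-1}H(u,v)=\sum_{m,n}h_{mn}M_1^mM_2^n,\\ \ell(M)&=M\int_0^\infty dv\,v^{M-1}S(v)=\sum_n\ell_nM^n.\end{aligned} \tag{3.12}$$
By eq. (3.5), $H$ and $S$ decrease like the inverse of the largest virtuality, up to logarithms. They approach their on-shell limits linearly, again up to logarithms. The integrals therefore converge for small positive arguments and continue analytically to the origin, where $h_{00}=0$.

Equation (2.3) now gives our main result:
$$\boxed{\begin{aligned}\tilde\eta^1_{gg}&=\frac{a_s^2}{2C_F}\,R^2h(\gamma,\gamma),\\ \tilde\eta^1_{qg}&=\frac{a_s^2}{2C_A}\,\big[R^2h(\gamma,\gamma)-R\,h(\gamma,0)\big],\\ \tilde\eta^1_{qq'}&=\frac{a_s^2C_F}{2C_A^2}\,\big[R^2h(\gamma,\gamma)-2R\,h(\gamma,0)\big],\\ \tilde\eta^3_{qg}&=\frac{a_s^2}{4}\,R\,\ell(\gamma),\\ \tilde\eta^3_{qq'}&=\frac{a_s^2C_F}{4C_A}\,\big[R\,\ell(\gamma)-\ell(0)\big].\end{aligned}} \tag{3.13}$$
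Here $q$ and $q'$ are any quarks or antiquarks. These formulae give all terms $a_s^2(a_s/N)^k$ with $k\geq1$, for any $m_t/Q$. The corrections are of order $a_s^3(a_s/N)^k$.

For $\mu_F\ne Q$, multiply $h$ by $(Q^2/\mu_F^2)^{M_1+M_2}$ and $\ell$ by $(Q^2/\mu_F^2)^M$.

## 4 Results at N³LO and N⁴LO

### 4.1 Fixed-order expansion

Write $\eta=\sum_na_s^n\,\eta^{(n)}$. Expanding eq. (3.13) gives the following small-$z$ behaviour, exact in $m_t$.

| Function | $\lim_{z\to0}z\eta^{(3)}$ | Coefficient of $\ln(1/z)$ in $z\eta^{(4)}$ |
|---|---|---|
| $\eta^1_{gg}$ | $\frac{C_A}{C_F}h_{10}$ | $\frac{C_A^2}{2C_F}(2h_{20}+h_{11})$ |
| $\eta^1_{qg}$ | $\frac12h_{10}$ | $\frac{C_A}{2}(h_{20}+h_{11})$ |
| $\eta^1_{qq'}$ | $0$ | $\frac{C_F}{2}h_{11}$ |
| $\eta^3_{qg}$ | $\frac{C_A}{4}\ell_1$ | $\frac{C_A^2}{4}\ell_2$ |
| $\eta^3_{qq'}$ | $\frac{C_F}{4}\ell_1$ | $\frac{C_AC_F}{4}\ell_2$ |

### 4.2 The heavy-top limit

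Using eq. (3.5), we split
$$H=H_{\rm tr}+\frac12|P|^2,\qquad H_{\rm tr}=u|F_1|^2+v|F_2|^2+{\rm Re}(P^*F_3)+\frac12|F_3|^2. \tag{4.1}$$
The two terms come from the parts $-g^{\mu\nu}$ and $q^\mu q^\nu/Q^2$ of the polarisation sum. The second describes the production of a pseudoscalar through a top loop, as in ref. [15].

For $u,v\ll m_t^2$, the top-quark form factors are $O(m_t^{-2})$, and $P-\frac12=O(\max(1,u,v)/m_t^2)$. For $\max(u,v)\gtrsim m_t^2$, both $H_{\rm tr}$ and $S$ are power suppressed, with or without the top loop. In these two functions we may therefore set $F_i=f_i|_{m=0}$ and $P=1/2$. The error in each Taylor coefficient is $O(m_t^{-2})$, up to logarithms.

In the term $|P|^2/2$ we may neglect $Q^2$, but not $u$ or $v$. With $L=\ln(m_t^2/Q^2)$, this gives
$$h(M_1,M_2)=h^{\rm tr}(M_1,M_2)+\frac18\,e^{(M_1+M_2)L}\,G(M_1,M_2), \tag{4.2}$$
where neither $h^{\rm tr}$ nor $G$ depends on $m_t$.

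Appendices A–C evaluate $G$, $h^{\rm tr}$ and $\ell$ through second order. Up to power corrections in $Q^2/m_t^2$, the results are
$$\begin{aligned}8h_{10}&=L+\frac92+\frac{20}3\zeta_2-2\zeta_3,\\ 8h_{20}&=\frac{L^2}2+\Big(\frac{25}6-2\zeta_3\Big)L+\frac{415}{36}-7\zeta_2-\frac{13}3\zeta_3-3\zeta_4,\\ 8h_{11}&=L^2+\Big(\frac{25}3-4\zeta_3\Big)L+23+\frac{29}9\zeta_2-8\zeta_3-\frac{26}3\zeta_4,\\ \ell_0&=\frac14,\qquad \ell_1=\frac38-\zeta_2-\zeta_3,\qquad \ell_2=\frac78+\frac{17}6\zeta_2+\frac94\zeta_3-7\zeta_4.\end{aligned} \tag{4.3}$$

For example, the N⁴LO gluon-fusion term is
$$z\eta^{1,(4)}_{gg}=\frac{C_A^2}{8C_F}\left[L^2+\Big(\frac{25}3-4\zeta_3\Big)L+\frac{829}{36}-\frac{97}{18}\zeta_2-\frac{25}3\zeta_3-\frac{22}3\zeta_4\right]\ln\frac1z+O(1). \tag{4.4}$$

The pseudoscalar term can be compared with published values. For $Q=100$ GeV and $m_t=172$ GeV, the coefficients of $M_1$, $M_1^2$ and $M_1M_2$ in $e^{(M_1+M_2)L}G$ are 2.85, 5.57 and 8.68. Tables 1 and 2 of ref. [15] give 2.83, 5.50 and 8.52 at finite mass. The differences are below 2%, although $Q^2/m_t^2\approx0.34$.

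### 4.3 Comparison with the five-flavour theory

In ref. [6], the limit $m_t\to\infty$ is taken at fixed $z$. The Wilson coefficient shifts the charges by $O(a_s^2)$, so it affects the poles only at order $a_s^3(a_s/N)^k$. The functions $\ell$ and $h^{\rm tr}$ are those of section 4.2.

However, now $P=1/2$ at all virtualities, and the anomaly makes $H$ tend to $1/8$. The Mellin integrals diverge unless the factor $\nu^{-N}$ is kept. As for a pointlike Higgs coupling [13,15], their leading singularity is
$$\frac{M_1M_2}8\int du\,dv\,u^{M_1-1}v^{M_2-1}\max(1,u,v)^{-N}=\frac18\,\frac{N}{N-M_1-M_2}.$$

At order $a_s^{k+2}$, $k\ge1$, the leading behaviour in the two theories is therefore
$$z\eta^{1,(k+2)}_{gg}\simeq\frac{(2C_A)^k}{16C_F}\times\begin{cases}\dfrac{\ln^{2k-1}(1/z)}{(2k-1)!}&\text{five flavours},\\[3mm] \dfrac{L^k+O(L^{k-1})}{k!\,(k-1)!}\,\ln^{k-1}(1/z)&\text{Standard Model}.\end{cases} \tag{4.5}$$
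The two limits do not commute. The powers of $L$ in the second line are non-decoupling effects that the Wilson coefficient does not reproduce.

At N³LO this can be checked without high-energy factorisation. The function $\eta^{1,(3)}_{qg}$ is just the square of the triangle amplitude. Setting $v\to0$ in eq. (3.8), and omitting the integration over $\nu$, gives for all $z$ and $m_t$
$$z\eta^{1,(3)}_{qg}=\frac12\int_0^{1/z-1}du\,|F_1(u,0)|^2\Big[y+\frac u4(1+y^2)\Big],\qquad y=1-z(1+u). \tag{4.6}$$

At finite $m_t$ this tends to $h_{10}/2$ as $z\to0$, in agreement with the table. With the massless form factor (B.2) it tends instead to
$$\frac1{16}\Big[\ln\frac1z-\frac5{12}+\frac{20}3\zeta_2\Big]. \tag{4.7}$$
The two asymptotic forms cross at a squared partonic energy of about $12\,m_t^2$.

## 5 Conclusions

We have determined the leading high-energy behaviour of the difference between axial-vector and vector Drell–Yan production, to all orders and with exact top mass. In this limit the result extends ref. [6] in two ways. It supplies the leading terms at N⁴LO and beyond, and it replaces the spurious small-$z$ growth of the five-flavour N³LO result by the Standard Model behaviour.

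The result covers the leading small-$z$ tower of the singlet terms. It is not a complete N⁴LO calculation, and we have not evaluated its effect on hadronic cross sections. Equation (4.7) and the value of $\ell_1$ also predict limits of the ancillary files of ref. [6]; we have not made that comparison. Together with the four-loop form factor [9], the result provides input for a future approximation of the N⁴LO singlet terms at both ends of the range in $z$.

## Appendix A. The pseudoscalar term

At $Q=0$, with $u$ and $v$ in units of $m_t^2$, eq. (3.5) gives
$$2P=\Phi(u,v)=\frac{u\varphi(u)-v\varphi(v)}{u-v},\qquad \varphi(u)=\frac4u\,{\rm arcsinh}^2\frac{\sqrt u}2 .$$
The function $G$ is the transform (3.12) of $\Phi^2$. Substituting $u=4\sinh^2\theta$, we find
$$\begin{aligned}G(M,0)&=\frac{64M}{2-M}\int_0^\infty d\theta\,\theta^3(2\sinh\theta)^{2M-4}\\&=-\frac{4M\,\Gamma(2M-3)}{2-M}\;\partial_x^3\,\frac{\Gamma(x+2-M)}{\Gamma(x-1+M)}\bigg|_{x=0}\\&=1+\Big(\frac{25}6-2\zeta_3\Big)M+\Big(\frac{415}{36}-\frac{13}3\zeta_3-3\zeta_4\Big)M^2+O(M^3).\end{aligned} \tag{A.1}$$

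For the mixed coefficient we use
$$\frac{\Phi^2}{uv}=\Big(\frac{\varphi(u)-\varphi(v)}{u-v}\Big)^2+\frac{\varphi(u)^2/v-\varphi(v)^2/u}{u-v}$$
and the principal value $\int_0^\infty dv\,v^{M-1}/(u-v)=\pi\cot(\pi M)\,u^{M-1}$. Through second order,
$$G(M_1,M_2)=G(M_1+M_2,0)+(\mathcal D-2\zeta_2)\,M_1M_2,$$
where $\mathcal D$ is the integral of the first term above over $u,v>0$.

The Mellin transform of $\varphi$ is
$$p(M)=M\int_0^\infty du\,u^{M-1}\varphi(u)=\frac{\pi M}{\sin\pi M}\,\frac{\Gamma(1-M)^2}{(1-M)\,\Gamma(2-2M)}.$$
Parseval's formula in $\ln u$ then gives
$$\begin{aligned}\mathcal D&=\frac2\pi\int_0^\infty d\omega\,|p(i\omega)|^2\,\frac{\pi\omega\coth\pi\omega-1}{\omega^2}\\&=2\pi^2\int_0^\infty d\omega\,\frac{\omega\cosh\pi\omega\,(\pi\omega\coth\pi\omega-1)}{(1+\omega^2)(1+4\omega^2)\sinh^3\pi\omega}=4\zeta_3-\frac23\zeta_2-\frac83\zeta_4.\end{aligned}$$
The last step sums the residues at $\omega=i,2i,\dots$. The coefficient of $M_1M_2$ in $G$ is therefore
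$$G_{11}=\frac{415}{18}-\frac83\zeta_2-\frac{14}3\zeta_3-\frac{26}3\zeta_4. \tag{A.2}$$

## Appendix B. The massless term in gluon fusion

Let $\mathcal K(x)=2\sqrt x\,K_1(2\sqrt x)$, whose Mellin transform is $\Gamma(a)\Gamma(1+a)$. The massless form factors are triple-$K$ integrals [18]:
$$(f_1,f_2,f_3)=-\frac12\int_0^\infty\frac{d\tau}\tau\,(\partial_u,\partial_v,\partial_s)\,\mathcal K(\tau u)\mathcal K(\tau v)\mathcal K(\tau s). \tag{B.1}$$
To verify this for $s>0$, take the Mellin transform in $u$ and $v$. For $f_1$, both sides give
$$\tfrac12\,\Gamma(a)^2\,\Gamma(b)\Gamma(1+b)\,\Gamma(1-a-b)\Gamma(2-a-b)\,s^{a+b-1}.$$
The other cases follow by symmetry. The physical point is $s=e^{-i\pi}$.

With one gluon on shell,
$$f_1(u,0)=\frac12\left[\frac1{1+u}+\frac{\ln u+i\pi}{(1+u)^2}\right]. \tag{B.2}$$
The transform of $H_{\rm tr}(u,0)=u(1+u/2)|f_1|^2-1/8$ consists of derivatives of beta functions. It gives
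$$8h^{\rm tr}(M,0)=-1+\Big(\frac13+\frac{20}3\zeta_2\Big)M-7\zeta_2M^2+O(M^3). \tag{B.3}$$

It remains to compute $\delta=h^{\rm tr}_{11}-2h^{\rm tr}_{20}$. Put $M=M_1+M_2$. The term $\frac12{\rm Re}f_3$ in $H_{\rm tr}$ transforms into
$$-\tfrac14\,\Gamma(1+M_1)^2\,\Gamma(1+M_2)^2\,\Gamma(1-M)^2\cos\pi M,$$
which contributes $\zeta_2/2$ to $\delta$.

For the quadratic terms, let $\bar x=1-x$ and $Y=x\bar x/(x+\rho\bar x)$. We need the standard integrals
$$\begin{aligned}\mathcal A_M(\rho)&=M\int_0^\infty du\,u^{M-1}\mathcal K(u)\mathcal K(\rho u)=\Gamma(1+M)\Gamma(2+M)\int_0^1dx\,Y^M,\\ \mathcal B_M(\rho)&=\int_0^\infty du\,u^M\mathcal K'(u)\mathcal K'(\rho u)=\Gamma(1+M)^2\int_0^1dx\,\frac{Y^M}{x+\rho\bar x}.\end{aligned}$$
Use the integration variable $\rho\tau$ in the conjugate form factor. The transforms are then
$$\begin{aligned}u|f_1|^2&\to\frac{M_1}4\int d\rho\,\mathcal B_{M_1}\mathcal A_{M_2}\int d\tau\,\tau^{-M}\,\mathcal K(\tau s)\mathcal K(\rho\tau s^*),\\ \frac12|f_3|^2&\to\frac18\int d\rho\,\mathcal A_{M_1}\mathcal A_{M_2}\int d\tau\,\tau^{1-M}\,\mathcal K'(\tau s)\mathcal K'(\rho\tau s^*).\end{aligned}$$
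The term $v|f_2|^2$ follows by exchanging $M_1$ and $M_2$.

The $\tau$ integrals depend only on $M$, so their derivatives cancel in $\delta$. At $M=0$, with $\varrho=\rho s^*/s$, they are
$$\frac{\varrho^2-1-2\varrho\ln\varrho}{s(\varrho-1)^3}\qquad\text{and}\qquad\frac{(1+\varrho)\ln\varrho-2(\varrho-1)}{s^2(\varrho-1)^3}.$$
They multiply the following combinations of Taylor coefficients in $M$, respectively:
$$\begin{aligned}\mathcal B^{(0)}\mathcal A^{(1)}-\mathcal B^{(1)}&=\frac{2\,{\rm Li}_2(1-\rho)}{1-\rho}-\frac{\rho\ln^2\rho}{(1-\rho)^2},\\ (\mathcal A^{(1)})^2-2\mathcal A^{(2)}&=\frac{\rho^2\ln^2\rho}{(1-\rho)^2}-2\,\frac{1+\rho}{1-\rho}\,{\rm Li}_2(1-\rho).\end{aligned}$$

While continuing $s$ to $e^{-i\pi}$, rotate the contour to $\rho=te^{-i\pi}$. No singularity is crossed. With $\lambda=\ln t+i\pi$ and $\mathcal L=\zeta_2-\lambda^*\ln(1+t)-{\rm Li}_2(-t)$, we obtain
$$\begin{aligned}\delta=\frac{\zeta_2}2&+\int_0^\infty\frac{dt\;\mathcal L}{(1+t)^4}\left[\frac{1-t^2}2-\frac{1+6t+t^2}{4}\,\lambda\right]\\&+\int_0^\infty dt\,\lambda^{*2}\left[\frac{t(2-t)}{4(1+t)^4}-\frac{t^2(7+t)}{8(1+t)^5}\,\lambda\right].\end{aligned}$$

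Integrate the first integral by parts, using $\mathcal L'=-\lambda^*/(1+t)$. The second consists of derivatives of beta functions. Their values are
$$\frac1{18}+\frac{28}9\zeta_2-\frac5{12}\zeta_3-\frac{i\pi}6(1+5\zeta_2)\qquad\text{and}\qquad-\frac1{16}-\frac98\zeta_2+\frac{i\pi}6(1+5\zeta_2).$$
The imaginary parts cancel, as they must. Hence
$$8h^{\rm tr}_{11}=-\frac1{18}+\frac{53}9\zeta_2-\frac{10}3\zeta_3. \tag{B.4}$$
Inserting eqs. (A.1), (A.2), (B.3) and (B.4) into eq. (4.2) gives the first three lines of eq. (4.3).

## Appendix C. The massless interference term

Let $\mathcal J(x)=J_0(2\sqrt x)$. The two-dimensional Fourier representation of the denominator of $\Omega$ gives
$$\begin{aligned}\frac1{\sqrt\Lambda}&=-\int_0^\infty d\tau'\,\mathcal K'(\tau')\,\mathcal J(\tau'u)\,\mathcal J(\tau'yv),\\ 1-\frac\beta{\sqrt\Lambda}&=2uyv\int_0^\infty d\tau'\,\tau'\mathcal K'(\tau')\,\mathcal J'(\tau'u)\,\mathcal J'(\tau'yv).\end{aligned}$$
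Insert these and eq. (B.1) into eq. (3.11). The $u$ integrals are
$$\begin{gathered}\int du\,\mathcal K'(\tau u)\mathcal J(\tau'u)=\int du\,\mathcal K(\tau u)\mathcal J'(\tau'u)=-\frac1{\tau+\tau'},\\ \int du\,u\,\mathcal K'(\tau u)\mathcal J'(\tau'u)=\frac1\tau\int du\,\mathcal K(\tau u)\mathcal J(\tau'u)=\frac1{(\tau+\tau')^2}.\end{gathered}$$

Set $\tau'=\rho\tau$ and perform the $v$ integral using the power series of $\mathcal J$. This gives $\ell(M)=\int_0^\infty d\rho\,C_M\Psi_M$, with
$$\begin{aligned}C_M&={\rm Re}\int_0^\infty d\tau\,\tau^{-M}\,\mathcal K(\tau s)\,\mathcal K'(\rho\tau),\\ \Psi_M&=\frac{\Gamma(1+M)^2}M\int_0^\infty dy\,w(y)\left[\frac{(1+y)E_1(\rho y)+2E_2(\rho y)}{(1+\rho)^2}-\frac{MyE_1(\rho y)}{1+\rho}\right].\end{aligned}$$
Here
$$E_1(\xi)={}_2F_1(M,M;1;-\xi),\qquad E_2(\xi)=\xi E_1(\xi)+(M-1)\int_0^\xi d\xi'\,E_1(\xi').$$

Change variables to $x=\rho/(1+\rho)$, and define
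$$\mathcal C=\frac{(1+\rho)\,C_M}{\Gamma(1-M)^2},\qquad \Xi=\frac{(1+\rho)\,\Psi_M}{\Gamma(1+M)^2}.$$
Then
$$\ell(M)=\Big(\frac{\pi M}{\sin\pi M}\Big)^2\int_0^1dx\;\mathcal C\,\Xi. \tag{C.1}$$

The relation $\mathcal K(x)=x\mathcal K''(x)$ reduces $C_M$ to a derivative of $\mathcal B_{-M}$, which is a hypergeometric function. Its real part is fixed by its behaviour at small $\rho$. With $\mathcal P(x)={}_2F_1(M,1-M;1;x)$,
$$\mathcal C=-\bar x^{\,1-M}(1-M+x\partial_x)\,\mathcal Q,\qquad \mathcal Q=\frac{\pi}{\sin\pi M}\big[\mathcal P(x)-\cos(\pi M)\,\mathcal P(\bar x)\big].$$

Write $a=\ln x$, $b=\ln\bar x$ and $T(x)=\int_0^xdt\,{\rm Li}_2(t)/(1-t)$. Through second order,
$$\mathcal Q=\frac{\pi M}{\sin\pi M}\Big\{a-b+M\big[{\rm Li}_2(\bar x)-{\rm Li}_2(x)+3\zeta_2\big]+M^2\big[T(\bar x)-T(x)-3\zeta_2a\big]\Big\}.$$
Denote Taylor coefficients in $M$ by subscripts. Then
$$\mathcal C_0=-1-\bar x(a-b),\qquad \mathcal C_1=(1-2x)(a-b)+\bar x\big[2ab-b^2+2\,{\rm Li}_2(x)-4\zeta_2\big].$$

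For $\Xi$, insert the expansion
$$E_1(\xi)=1+M^2\,{\rm Li}_2(-\xi)+M^3\int_0^\xi\frac{dt}t\,\ln^2(1+t)+O(M^4)$$
and integrate over $y$. The result is $\Xi_0=(1-2x)/2$ and
$$\begin{aligned}\Xi_1={}&-\frac{3a}{4\bar x}+\frac{3-x}4(a-b)+\frac{b+x}{4x^2}-\frac{3b}{4x}-\frac58+\frac{9x}8,\\ \Xi_2={}&\frac{3\,[{\rm Li}_2(x)-\zeta_2]}{2\bar x}+\Big(\frac{3x}2-2\Big){\rm Li}_2(x)+\frac{3-x}2\,\zeta_2+\frac a2\Big(\frac1{\bar x}-\bar x\Big)\\&+b^2\Big(\frac1{4x^2}-\frac3{4x}-1+\frac{3x}4\Big)+\frac{b+x}{2x^2}+b\Big(2-\frac3{4x}-\frac x2\Big)-\frac34+\frac{9x}8.\end{aligned}$$

The term containing $\Xi_0$ can be integrated by parts, using $(x\bar x\mathcal Q')'=M(1-M)\mathcal Q$. In terms of
$$\mu=\int_0^1dx\,\bar x^{-M}\mathcal Q=4\zeta_2M+(8\zeta_2-\zeta_3)M^2+O(M^3),$$
we obtain
$$\begin{aligned}\int_0^1dx\,\mathcal C\,\Xi_0&=\frac1{4(3-2M)}\left[\frac{3-4M+2M^2}{1-M}\cos\pi M-(1-M)(1-4M+2M^2)\,\mu\right]\\&=\frac14+\frac{1-4\zeta_2}{12}\,M+\frac{5+\zeta_2+3\zeta_3}{36}\,M^2+O(M^3).\end{aligned}$$

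The remaining integrals are standard moments of logarithms and dilogarithms:
$$\begin{aligned}\int_0^1dx\,\mathcal C_0\Xi_1&=\frac7{24}-\frac23\zeta_2-\zeta_3,\\ \int_0^1dx\,\mathcal C_1\Xi_1&=-\frac{35}{144}+\frac{125}{36}\zeta_2+\frac53\zeta_3-\frac{25}2\zeta_4,\\ \int_0^1dx\,\mathcal C_0\Xi_2&=\frac{47}{48}-\frac76\zeta_2+\frac12\zeta_3+\frac{11}2\zeta_4.\end{aligned}$$
Including the prefactor $1+2\zeta_2M^2+O(M^4)$ of eq. (C.1) gives the last line of eq. (4.3).
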